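\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\onehalfspacing

\title{A short self-contained proof of the bound\\ on unbalanced spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a fraction $d\in(0,1)$ of the edges of a complete graph of order $n$ are labeled $+1$.
Bessy, Pardey, Picasarri-Arrieta, and Rautenbach showed that every spanning subgraph
of maximum degree at most $\Delta$ has a copy in which this fraction is at least
$d+\Omega\left(\frac{1}{\Delta}\right)-O\left(\frac{1}{n}\right)$ for fixed $d$, with explicit constants.
Their proof quotes the Erd\H{o}s--Gallai theorem on matchings and treats even and odd $n$ separately.
We prove their bound from first principles, for all $n\geq 4$ and with no loss in the constants,
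by one short induction and one expectation that serves both parities.
\end{abstract}

\section{Introduction}

Consider the complete graph $K$ on $[n]=\{1,\ldots,n\}$ together with a labeling $c:E(K)\to\{\pm 1\}$,
and call the edges labeled $+1$ {\it plus-edges}.
We write $m(G)$ for the number of edges of a graph $G$ and $\nu(G)$ for its matching number.
If $G$ is a spanning subgraph of $K$, then $m^+(G)$ counts its plus-edges,
and $G_\pi$ denotes its image under a permutation $\pi\in S_n$.

When $m^+(K)=d\binom{n}{2}$, the average of $m^+(G_\pi)$ over all $\pi$ is $dm(G)$.
The main result of Bessy, Pardey, Picasarri-Arrieta, and Rautenbach \cite{bppr}
says that, for bounded maximum degree and large $n$, some copy does noticeably better.
We state it with the explicit error term of the arXiv version, using the abbreviation
$$
f=\begin{cases}
2-2\sqrt{1-d}, & \mbox{if $d\binom{n}{2}\leq \frac{8n^2-14n+3}{25}$,}\\[2mm]
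\sqrt{d}, & \mbox{otherwise.}
\end{cases}
$$
The difference $f-d$ equals $\left(1-\sqrt{1-d}\right)^2$ or $\sqrt{d}-d$, so it is never negative.

\begin{theorem}[Bessy et al.~\cite{bppr}]\label{theorem1}
Let $n\geq 4$ and $m^+(K)=d\binom{n}{2}$.
Every spanning subgraph $G$ of $K$ with maximum degree at most $\Delta$ has a copy $G_\pi$, $\pi\in S_n$, such that
$$m^+(G_\pi)\geq \left(d+\frac{f-d}{2\Delta+1}-\frac{3}{n-3}\right)m(G).$$
\end{theorem}

The theorem is related to the discrepancy of spanning subgraphs,
studied for trees by Erd\H{o}s, F\"uredi, Loebl, and S\'os \cite{efls}
and recently for general graphs by Christoph, Gishboliner, and Krivelevich \cite{cgk}.
Those results find a copy in which one of the two labels predominates,
whereas Theorem \ref{theorem1} prescribes the label.
The only earlier proof of Theorem \ref{theorem1} that we know is the one in \cite{bppr}.

The two expressions for $f$ come from the two terms in the following classical bound.

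\begin{lemma}[Erd\H{o}s and Gallai \cite{eg}]\label{lemma1}
Every graph $H$ of order $n$ and matching number $\nu$ satisfies
$$m(H)\leq \nu\cdot\max\left\{2\nu+1,\;n-\frac{\nu+1}{2}\right\}.$$
\end{lemma}

From \cite{bppr} we take the use of this bound
and the idea of mapping one perfect matching onto another at random.
We simplify the argument in three ways.
\begin{itemize}
\item {\it No external theorem is needed.}
Lemma \ref{lemma1} is quoted without proof in \cite{bppr}.
Known short proofs use the Tutte--Berge formula, shifting \cite{af}, or the closure operation \cite{nw}.
Once $\nu$ is factored out as above, deleting the two ends of a suitable edge
gives a direct induction that handles both terms of the maximum at once.
Its one ingredient, a degree bound for unmatched vertices, is standard, see \cite{bc,nw}.
We know no reference for the induction itself, although it may be folklore.

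\item {\it Odd $n$ needs no separate estimates.}
In \cite{bppr}, this case is reduced to the even one by deleting a suitably chosen vertex from each of $K$ and $G$.
This affects $n$, $d$, and $m(G)$, and requires a second round of estimates.
We add an isolated vertex instead, which leaves all sizes and matching numbers unchanged.

\item {\it The two ranges of $d$ are merged at the outset.}
Both yield the linear inequality (\ref{e1}) below, and they play no role afterwards.
The required probabilities then follow from symmetry, without counting permutations.
\end{itemize}
Section \ref{sec2} contains the complete argument.

\section{Proofs}\label{sec2}

\begin{proof}[Proof of Lemma \ref{lemma1}]
Let $T$ denote the maximum in the statement. We use induction on $n$.
If $n\leq 2\nu+1$, then $m(H)\leq\nu(2\nu+1)\leq \nu T$.
If $H$ has an isolated vertex, then we delete it and apply induction, since $T$ is non-decreasing in $n$.

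Otherwise, a maximum matching $M$ misses two non-isolated vertices $x$ and $x'$,
all of whose neighbors are covered by $M$.
For every $uv\in M$, the graph $H$ contains at most one of $xu$ and $x'v$,
and at most one of $xv$ and $x'u$, because either pair could replace $uv$ in $M$.
Hence, the degrees of $x$ and $x'$ sum to at most $2\nu$, and we may assume that $x$ has degree at most $\nu$.

Let $y$ be a neighbor of $x$. At most $\nu+n-2$ edges meet $\{x,y\}$.
The graph $H-x-y$ has matching number $\nu-1$,
since it contains all but one edge of $M$ and each of its matchings can be extended by $xy$.
Its value of the maximum is $\max\left\{2\nu-1,\,n-2-\frac{\nu}{2}\right\}\leq T-\frac{3}{2}$.
By induction,
\[
m(H)\leq(\nu-1)\left(T-\frac{3}{2}\right)+\nu+n-2
=(\nu-1)T+\left(n-\frac{\nu+1}{2}\right)\leq\nu T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $H$ be the graph on $[n]$ whose edges are the plus-edges, and let $\nu=\nu(H)$.
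We first show that
\begin{equation}\label{e1}
fn\leq 2\nu+2.
\end{equation}
The function $F(s)=s\cdot\max\left\{2s+1,\,n-\frac{s+1}{2}\right\}$
is continuous and strictly increasing on $\left[0,\frac{n}{2}\right]$,
so Lemma \ref{lemma1} gives a real $s\in[0,\nu]$ with $d\binom{n}{2}=F(s)$.
The two terms of the maximum agree at $t=\frac{2n-3}{5}$,
and $F(t)=\frac{8n^2-14n+3}{25}$ is exactly the threshold in the definition of $f$.
Therefore,
\begin{itemize}
\item if $s\leq t$, then $f=2-2\sqrt{1-d}$ and $(1-d)n(n-1)=(n-s)(n-s-1)$,
whence $\sqrt{1-d}\,n\geq n-s-1$;
\item if $s>t$, then $f=\sqrt{d}$ and $dn(n-1)=2s(2s+1)$,
whence $\sqrt{d}\,(n-1)\leq 2s+1$.
\end{itemize}
Either way $fn\leq 2s+2$, and (\ref{e1}) follows.

Let $N$ be the even number in $\{n,n+1\}$,
and regard $G$ and $H$ as graphs on $[N]$, any additional vertex being isolated.
Extend maximum matchings of $G$ and $H$
to perfect matchings $M_G$ and $M_H$ of the complete graph on $[N]$.
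Choose $\rho\in S_N$ uniformly at random among the permutations that map $M_G$ onto $M_H$,
and call an edge of $G$ {\it good} if $\rho$ maps it to an edge of $H$.

The permutations preserving $M_H$ act transitively on the $\frac{N}{2}$ edges in $M_H$,
and also on the $\frac{N(N-2)}{2}$ edges outside $M_H$.
Thus, the image of an edge under $\rho$ is uniformly distributed in the corresponding class.
Each of the $\nu(G)$ edges of $G$ in $M_G$ is therefore good with probability
$$\frac{2\nu}{N}\geq\frac{2\nu-1}{n}\stackrel{(\ref{e1})}{\geq}f-\frac{3}{n},$$
and every other edge of $G$ is good with probability
$$\frac{2(m(H)-\nu)}{N(N-2)}\geq\frac{dn(n-1)-n}{n^2}\geq d-\frac{3}{n},$$
where both lines use $2\nu\leq n$ and $N\leq n+1$.

Fix $\rho$ with at least the expected number of good edges.
The ends of the good edges lie in $[n]$, and so do their images.
Hence, some $\pi\in S_n$ agrees with $\rho$ on all these ends, and it satisfies
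\begin{equation}\label{e2}
m^+(G_\pi)\geq\left(d-\frac{3}{n}\right)m(G)+(f-d)\nu(G).
\end{equation}
Finally, every edge of $G$ meets one of the $2\nu(G)$ vertices covered by a maximum matching,
so $m(G)\leq 2\Delta\nu(G)$.
Since $f\geq d$, the theorem follows from (\ref{e2}).
\end{proof}

\section{Conclusion}

Inequality (\ref{e2}) holds for every spanning subgraph $G$,
and its error term $\frac{3}{n}$ is slightly smaller than the one in Theorem \ref{theorem1}.
The maximum degree serves only to bound $\nu(G)$ from below.
By Vizing's theorem \cite{v}, the edges of a graph of maximum degree at most $\Delta$
can be partitioned into at most $\Delta+1$ matchings, so $\nu(G)\geq\frac{m(G)}{\Delta+1}$.
At the price of quoting this result,
the denominator $2\Delta+1$ in Theorem \ref{theorem1} can thus be lowered to $\Delta+1$.
The same substitution can be made in the proof in \cite{bppr}.

The second theorem of \cite{bppr}, on Hamiltonian cycles and triangle factors for $d=\frac{1}{2}$,
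rests on different arguments, which we have not considered here.

\end{document}
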